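# Sharp rigidity in fixed angle inverse scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oksanen, Rakesh and Salo proved that $n(n+1)/2$ plane waves distinguish a smooth, compactly supported perturbation of the Euclidean metric on $\mathbb R^n$ from the Euclidean metric. We show that the minimal number of waves is $n$ for $n\ge3$ and $1$ for $n=2$. If a weight is also unknown, the minimal number is $n(n-1)/2+1$, and we classify all sets of directions that suffice. The coefficients need only be bounded and measurable, and the observation time has a sharp threshold independent of the medium. A monotonicity formula for the forward scattering amplitude reduces the data to two real numbers per wave.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, let $B\subset\mathbb R^n$ be the open unit ball, and write $A[\xi]=A\xi\cdot\xi$. A *medium* is a pair $(\gamma,\mu)$ consisting of a measurable real symmetric matrix field and a measurable function. Both are bounded above and below by positive constants, and $(\gamma,\mu)=(I,1)$ for $|x|\ge1-\delta$, for some $\delta>0$. We consider
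$$\mu\,\partial_t^2U=\mathcal DU,\qquad \mathcal D=\nabla\cdot\gamma\nabla. \tag{1}$$
Put $g=\mu\gamma^{-1}$ and $m=\mu/\sqrt{\det g}$. Then (1) is the equation of [ORS1] with metric $g$ and weight $m$. There are two special cases.

- A *metric* is a medium with $m=1$, equivalently $\det\gamma=\mu^{n-2}$. Then (1) reads $\partial_t^2U=\Delta_gU$.
- A *sound speed* is a medium $(I,\rho)$.

A medium is *trivial* if $m=1$ and $g=D\Phi^TD\Phi$ a.e., for a bi-Lipschitz homeomorphism $\Phi$ of $\mathbb R^n$ equal to the identity outside $B$. In that case $\mathcal D\Phi_j=0$ by a change of variables. So $\Phi$ is a smooth diffeomorphism when the medium is smooth.

For a unit vector $\omega$, let $U_\omega$ solve (1) with $U_\omega=H(t-x\cdot\omega)$ for $t<-1$, where $H$ is the Heaviside function. Section 3 gives the construction for measurable coefficients.

### 1.2 Previous results

Oksanen, Rakesh and Salo [ORS1] study smooth media satisfying
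$$U_\omega=H(t-x\cdot\omega)\quad\text{on }\partial B\times(-\infty,T). \tag{2}$$
They prove the following.

- If a sound speed satisfies (2) for one $\omega$, with $T>4\sqrt{\rho_{\max}}-1$, then $\rho=1$.
- If a metric satisfies (2) for the $n(n+1)/2$ directions $e_i$ and $(e_i+e_j)/\sqrt2$, with $T>4\sqrt{g_{\max}}-1$, then it is trivial.

Here $\rho_{\max}$ and $g_{\max}$ are the suprema of $\rho$ and of the eigenvalues of $g$. Both time thresholds are at least $3$ and depend on the unknown medium. To my knowledge, these remain the best rigidity theorems for these data.

For sound speeds close to a constant, uniqueness and stability are due to Romanov [Ro]; see also [MPS]. For smooth Lorentzian metrics, rigidity [ORS2] and semiglobal uniqueness [ORS3] are known from $n(n+3)/2$ directions and a continuum of time delays. The time-independent companion of [ORS3], as described in [Li, §1], proves uniqueness under geometric assumptions, using complementary solutions in addition to plane waves.

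Bialy [Bi] constructed non-flat metrics whose geodesics emerge undisturbed in $n(n+1)/2$ directions. Thus the count of directions for rays differs from the count for waves.

### 1.3 New results

For $s>0$, let $u=e^{-sx\cdot\omega}+w$, with $w\in H^1(\mathbb R^n)$, be the solution of $\mathcal Du=s^2\mu u$. Define
$$F_\omega(s)=-\frac{2e^s}{s}\int_{x\cdot\omega=1}w\,dS .$$
This is the normalized forward scattering amplitude at imaginary frequency. It continues meromorphically to $s=-ik$, $k>0$. There it equals the far-field pattern in the direction $\omega$, up to a nonzero factor depending only on $n$ and $k$.

**Theorem 1 (one wave).** For every medium and every $\omega$, the function $F_\omega$ is nonincreasing on $(0,\infty)$. The following are equivalent.

- **(a)** Equation (2) holds for some $T>1$.
- **(b)** $F_\omega(s)=F_\omega(r)$ for one pair $0<s<r$.
- **(c)** $F_\omega(-ik)=0$ for a set of real frequencies $k$ with a limit point in $(0,\infty)$.
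- **(d)** There is a Lipschitz function $\alpha_\omega$ such that
$$\mathcal D\alpha_\omega=0,\qquad \gamma[\nabla\alpha_\omega]=\mu,\qquad \alpha_\omega=x\cdot\omega\ \text{ outside }B. \tag{3}$$

When they hold, $U_\omega=H(t-\alpha_\omega)$ and $F_\omega\equiv0$. The threshold $1$ in (a) cannot be lowered.

We then call the medium *invisible in direction $\omega$*. A nonempty set $\Omega\subset S^{n-1}$ is *rigid* for a class of media if every medium of that class which is invisible in all directions of $\Omega$ is trivial. Let $d(\Omega)$ be the Hilbert–Schmidt distance from $I$ to $\operatorname{span}\{\omega\omega^T:\omega\in\Omega\}$.

**Theorem 2 (metrics).** The smallest size of a rigid set is $1$ if $n=2$ and $n$ if $n\ge3$. This holds both for measurable and for smooth metrics. More precisely:

- **(i)** If $n=2$, every single direction is rigid.
- **(ii)** If $n=3$, any three linearly independent directions are rigid.
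- **(iii)** In every dimension, $\Omega$ is rigid if $d(\Omega)\le 1/(2n+1)$. This includes all orthonormal bases and all bases sufficiently close to them.
- **(iv)** Suppose $\Omega$ lies in a linear hyperplane $\Pi$. Then $\Omega$ is rigid for smooth metrics if and only if no nonzero quadratic form on $\Pi$ vanishes on $\Omega$.
- **(v)** If $n\ge4$, there is a basis of unit vectors which is not rigid for measurable metrics.

Parts (i)–(iii) apply to all measurable metrics. By (ii) and (iv), a set in $\mathbb R^3$ is rigid for smooth metrics exactly when it contains three pairwise non-parallel directions.

**Theorem 3 (metric and weight).** Let $L_\Omega$ be the space of real symmetric matrices $A$ for which $A[\omega]$ is constant on $\Omega$. Then $\Omega$ is rigid for all media if and only if
$$S_\xi:L_\Omega\to\mathbb R^n,\quad S_\xi A=A\xi,\quad\text{is injective for some }\xi\in\mathbb R^n. \tag{4}$$
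The same criterion holds for smooth media. The smallest size of a rigid set is $n(n-1)/2+1$, and almost every set of that size is rigid.

**Corollary 4.** Fix $0<s<r$.

- Every sound speed satisfies $F_\omega(s)\ge F_\omega(r)$, with equality only if $\rho=1$.
- Every metric satisfies $\sum_{j=1}^n\big(F_{e_j}(s)-F_{e_j}(r)\big)\ge0$, with equality only if it is trivial.

The second statement follows from Theorems 1 and 2(iii). For the first, equality makes $\alpha_\omega-x\cdot\omega$ harmonic and compactly supported, hence zero. Then $\rho=|\nabla\alpha_\omega|^2=1$.

Like those of [ORS1], these theorems compare an arbitrary medium with the Euclidean one. I do not prove uniqueness for two arbitrary media, and the classification of rigid sets for metrics remains incomplete when $n\ge4$.

**Sources of the ideas.** Condition (3), and its use to build coordinates, come from [ORS1], where it is derived by propagation of singularities and unique continuation. We use neither tool. The logarithmic variables in §2 are familiar from principal eigenvalue problems and weak KAM theory [Ho, Ev]. Dispersion relations for the forward amplitude are classical; see [No]. The volume comparison in §6 follows the Besicovitch–Gromov method [Gr]. Divergence-free tensors in harmonic coordinates are used in the Calderón problem; see [Li]. Section 7 uses convex integration in the style of [DS].

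## 2. The monotonicity formula

Fix $\omega$ and write $x=(y,z)$, with $z=x\cdot\omega$ and $y\in\mathbb R^{n-1}$. For $s>0$ put
$$b_s(u,v)=\int(\gamma-I)\nabla u\cdot\nabla v+s^2(\mu-1)uv,\qquad \mathcal E_s(u,v)=\int\gamma\nabla u\cdot\nabla v+s^2\mu uv .$$
By the Lax–Milgram theorem, there are unique $w^\pm\in H^1$ with $\mathcal E_s(w^\pm,\cdot)=-b_s(e^{\mp sz},\cdot)$. The solutions for the directions $\pm\omega$ are
$$u^\pm=e^{\mp sz}+w^\pm=e^{\mp sz}(1+a_s^\pm),\qquad a_s^\pm:=e^{\pm sz}w^\pm .$$

**Positivity.** The function $v=\min(u^\pm,0)$ lies in $L^2$, since $|v|\le|w^\pm|$. Testing the equation with $\zeta^2v$, where $\zeta\in C_c^\infty$, gives
$$s^2\int\mu\zeta^2v^2\le\int v^2\,\gamma[\nabla\zeta].$$
Dilating a cutoff $\zeta$ shows that $v=0$. By the De Giorgi–Nash theorem and Harnack's inequality [GT, Ch. 8], $u^\pm$ is continuous and strictly positive.

**Behaviour outside $B$.** The distribution $(s^2-\Delta)w^\pm=-b_s(u^\pm,\cdot)$ has compact support in $B$. So outside $B$ the functions $w^\pm$ are smooth and decay exponentially with all derivatives. Let $\lambda=\sqrt{s^2+|\eta|^2}$. For either pair $(u,w)=(u^\pm,w^\pm)$, the Fourier transform in $y$ is
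$$\hat w(\eta,z)=-\frac{e^{-\lambda|z|}}{2\lambda}\,b_s\big(u,e^{-i\eta\cdot y'+\operatorname{sgn}(z)\lambda z'}\big),\qquad |z|\ge1, \tag{5}$$
where $(y',z')$ is the integration variable in $b_s$. Taking $\eta=0$ and $z=1$ gives
$$s^2F_\omega(s)=b_s(u^+,e^{sz})=b_s(e^{-sz},e^{sz})-\mathcal E_s(w^+,w^-). \tag{6}$$
The last expression is symmetric in $\pm\omega$, so $F_{-\omega}=F_\omega$. Hence (5) also gives
$$\int a_s^\pm(y,z)\,dy=\begin{cases}-\tfrac s2F_\omega(s),&\pm z\ge1,\\[2pt] \text{const}\cdot e^{\pm2sz},&\pm z\le-1.\end{cases} \tag{7}$$
For $|z|\ge1$, formula (5) bounds $|\hat a_s^\pm|$ and $|\partial_z\hat a_s^\pm|$ by $e^{-(\lambda-s)(|z|-1)}$ times a fixed rapidly decreasing function of $\eta$. Since $\lambda>s$ for $\eta\neq0$, dominated convergence yields
$$a_s^\pm(\cdot,z),\ \partial_za_s^\pm(\cdot,z)\to0\quad\text{in }L^2\cap L^\infty(\mathbb R^{n-1})\quad\text{as }|z|\to\infty. \tag{8}$$

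Define $\sigma_s,\psi_s\in H^1_{\rm loc}\cap C^0$ by $u^\pm=\exp(\sigma_s\mp s\psi_s)$.

**Proposition 5.** For $0<s<r$,
$$F_\omega(s)-F_\omega(r)=\int_{\mathbb R^n}e^{2\sigma_s}\Big\{(s^{-2}-r^{-2})\,\gamma[\nabla\sigma_s]+r^{-2}\gamma[\nabla(\sigma_s-\sigma_r)]+\gamma[\nabla(\psi_s-\psi_r)]\Big\}\,dx. \tag{9}$$

*Proof.* We use the product rule for $\nabla\cdot(\varphi Y)$. By mollification, it holds whenever $\varphi\in H^1_{\rm loc}\cap L^\infty_{\rm loc}$, $Y\in L^2_{\rm loc}$ and $\nabla\cdot Y\in L^1_{\rm loc}$.

The functions $l=\log u^\pm$ satisfy $\mathcal Dl+\gamma[\nabla l]=s^2\mu$. Adding and subtracting these two equations gives
$$s^{-2}\big(\mathcal D\sigma_s+\gamma[\nabla\sigma_s]\big)=\mu-\gamma[\nabla\psi_s],\qquad \nabla\cdot(e^{2\sigma_s}\gamma\nabla\psi_s)=0. \tag{10}$$
Set
$$X=e^{2\sigma_s}\gamma\big(s^{-2}\nabla\sigma_s-r^{-2}\nabla\sigma_r+2(\psi_s-\psi_r)\nabla\psi_s\big).$$
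Using (10) for both $s$ and $r$, we find
$$\begin{aligned}e^{-2\sigma_s}\nabla\cdot X={}&s^{-2}\gamma[\nabla\sigma_s]+\mu-\gamma[\nabla\psi_s]\\&+r^{-2}\gamma[\nabla\sigma_r]-2r^{-2}\gamma\nabla\sigma_s\cdot\nabla\sigma_r-\mu+\gamma[\nabla\psi_r]\\&+2\gamma[\nabla\psi_s]-2\gamma\nabla\psi_s\cdot\nabla\psi_r .\end{aligned}$$
Thus $\nabla\cdot X$ is the nonnegative integrand in (9).

Integrate over the slab $|z|<R$, where $R>1$. In the slab, $X$ decays exponentially as $|y|\to\infty$. So only the fluxes through $z=\pm R$ contribute. We have
$$\sigma_s=\tfrac12\log\big((1+a_s^+)(1+a_s^-)\big),\qquad \psi_s=z+\frac1{2s}\log\frac{1+a_s^-}{1+a_s^+}.$$
On these two planes, therefore, $X\cdot\omega=Y_s-Y_r+\mathcal R$, where
$$Y_s=\frac1{2s^2}\big((\partial_z-2s)a_s^++(\partial_z+2s)a_s^-\big).$$
For large $R$, the remainder $|\mathcal R|$ is at most a constant times the sum of the squares of $a_s^\pm$, $a_r^\pm$ and their $z$-derivatives. By (8), its integral over each plane tends to $0$. By (7),
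$$\int_{z=\pm R}Y_s\,dy=\pm\tfrac12F_\omega(s).$$
Letting $R\to\infty$ proves (9) by monotone convergence. ∎

## 3. Proof of Theorem 1

**Construction of the waves.** The operator $\mathcal P=-\mu^{-1}\mathcal D$ is nonnegative and self-adjoint on $L^2(\mu\,dx)$, with form domain $H^1$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline B_{1-\delta}$.

Let $f$ vanish on $(-\infty,0]$ and be either smooth or equal to $t_+=\max(t,0)$. Put $U^f=(1-\chi)f(t-z)+W$, where $W$ is the finite energy solution of
$$(\partial_t^2+\mathcal P)W=2(\partial_z\chi)f'(t-z)-(\Delta\chi)f(t-z),\qquad W=0\ \text{ for }t<-1.$$
Then $U^f$ solves (1) and equals $f(t-z)$ for $t<-1$.

We set $U_\omega=\partial_tU^{t_+}$. Its trace on $\partial B\times\mathbb R$ is the time derivative of the Sobolev trace of $U^{t_+}$. For smooth media this is the wave of [ORS1]. For smooth $f$ we have $U^f=U_\omega*_tf'$ and $U^f-f(t-z)\in C^\infty(\mathbb R;H^1)$.

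Monotonicity of $F_\omega$ is immediate from (9). We turn to the equivalences.

**(a) ⇒ (b).** Choose $\varepsilon>0$ with $t_1:=1+\varepsilon<T$, and a nonzero $f\ge0$ in $C_c^\infty(0,\varepsilon)$. Put $U=U^f$ and $Z=U-f(t-z)$. Outside $B$, the function $Z$ solves the free wave equation, with zero initial data and zero Dirichlet data for $t<T$. By conservation of energy, $Z=0$ there for $t<T$.

Take $\zeta\in C_c^\infty$ equal to $1$ near $\overline B$. Then
$$\frac d{dt}\int\zeta\,\big(\mu U_t^2+\gamma[\nabla U]\big)=-2\int U_t\,\nabla\zeta\cdot\nabla U .$$
The right side involves only the exterior of $B$. For $t<T$ it therefore equals the corresponding expression for the free wave. Integrating in time and cancelling the exterior energies gives
$$\int_B\mu U_t^2+\gamma[\nabla U]=2\int_Bf'(t-z)^2,\qquad t<T.$$

At $t=t_1$ the right side is zero, and $U$ has zero trace on $\partial B$. Hence $U=U_t=0$ in $B$ at that time, and $Z$ has zero Cauchy data on all of $\mathbb R^n$. For $t\ge t_1$ the wave $f(t-z)$ vanishes on $B$, so it solves (1). Thus $Z=0$ for $t\ge t_1$.

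We have shown that $Z$ is supported in $\overline B\times[-1,t_1]$. Taking Laplace transforms in (1), and using the uniqueness of $w^+$, gives
$$\int e^{-st}Z\,dt=w^+\int e^{-st}f(t)\,dt.$$
So $w^+=0$ outside $B$, and $F_\omega(s)=0$ for all $s>0$.

**(b) ⇒ (d).** By (9), $\nabla\sigma_s=0$. Then (10) gives $\mathcal D\psi_s=0$ and $\gamma[\nabla\psi_s]=\mu$. In particular, $\psi_s$ is Lipschitz.

On the connected set $|x|>1-\delta$, the function $\psi_s$ is harmonic and has unit gradient. There $0=\Delta|\nabla\psi_s|^2=2|\nabla^2\psi_s|^2$, so $\psi_s$ is affine. By (8) it equals $z$. Take $\alpha_\omega=\psi_s$.

**(d) ⇒ (a).** By (3), $f(t-\alpha_\omega)$ solves (1) for every smooth $f$ as above. It equals $f(t-z)$ outside $B$, and everywhere for $t\ll0$. Uniqueness gives $U^f=f(t-\alpha_\omega)$. Hence $U_\omega=H(t-\alpha_\omega)$, and (2) holds for every $T$.

**Condition (c).** We use the black box theorem of Sjöstrand and Zworski [SZ]. It applies because $\mathcal P$ is self-adjoint, equals $-\Delta$ outside $B$, and $1_B(\mathcal P+i)^{-1}$ is compact. It states that $(\mathcal P+s^2)^{-1}:L^2_{\rm comp}\to H^1_{\rm loc}$ continues meromorphically from $\operatorname{Re}s>0$ across $i\mathbb R\setminus\{0\}$. Since
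$$u^+=(1-\chi)e^{-sz}+(\mathcal P+s^2)^{-1}(s^2-\Delta)(\chi e^{-sz}),$$
the function $F_\omega=s^{-2}b_s(u^+,e^{sz})$ continues as well. At $s=-ik$ this is the usual volume formula for the forward far-field pattern, up to normalization. By the identity theorem, (c) is equivalent to $F_\omega\equiv0$. This implies (b) and, as shown above, follows from (a).

**Sharpness of the time.** Take any metric or sound speed which differs from $(I,1)$ only in $|x|\le\varepsilon$. The incident wave first reaches this set at $t=-\varepsilon$. Outside it, signals travel at unit speed. So (2) holds with $T=1-2\varepsilon$ for every $\omega$. If the medium is a sound speed with $\rho\not\equiv1$, then (d) fails, as shown after Corollary 4. ∎

## 4. Harmonic coordinates

Suppose the medium is invisible in all directions of a set $\Omega$ spanning $\mathbb R^n$. Linear combinations of the $\alpha_\omega$ give a Lipschitz map $\Phi:\mathbb R^n\to\mathbb R^n$ with $\mathcal D\Phi_j=0$ and $\Phi=\mathrm{id}$ outside $B$. A compactly supported $H^1$ solution of $\mathcal Dv=0$ vanishes. Hence $\alpha_\omega=\omega\cdot\Phi$ for every $\omega\in\Omega$.

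Set
$$Q=\mu^{-1}D\Phi\,\gamma\,D\Phi^T=D\Phi\,g^{-1}D\Phi^T\ge0.$$
By (3), almost everywhere
$$Q[\omega]=1\qquad(\omega\in\Omega). \tag{11}$$
The weak equation for $\Phi_j$ gives $\int_B\gamma\nabla\Phi_j\cdot\nabla\varphi=\int_{\partial B}\nu_j\varphi$ for every Lipschitz $\varphi$, where $\nu$ is the outer normal. Taking $\varphi=f\circ\Phi$ with $f$ smooth, we obtain
$$\int_BQ\,(\nabla f)(\Phi)\,\mu\,dx=\int_B\nabla f\,dx. \tag{12}$$

Harmonic coordinates need not be injective in general. The next lemma supplies injectivity in our situation.

**Lemma 6.** If $\Phi$ pushes the measure $\mu\,dx$ forward to Lebesgue measure, then $\Phi$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$.

*Proof.* Let $J=|\det D\Phi|$. For compact $K$, the hypothesis and the area formula give
$$\int_K\mu\le|\Phi(K)|\le\int_KJ.$$
So $J\ge\mu$ a.e. Since $D\Phi$ is bounded, $Q$ is bounded and uniformly positive definite. Also $J\le C\mu$. The area formula and the hypothesis then show that $\#\Phi^{-1}(q)\le C$ for almost every $q$.

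Next we show that $\Phi$ is open. Let $K=\overline B_r(x_0)$ and $q\notin\Phi(K)$. On $K$ put $v=|\Phi-q|^{-p}$ and $\theta=(\Phi-q)/|\Phi-q|$. Since $\mathcal D\Phi_j=0$, the chain rule gives
$$\mathcal Dv=p\,\mu\,|\Phi-q|^{-p-2}\big((p+2)Q[\theta]-\operatorname{tr}Q\big)\ge0$$
for a large $p$ independent of $x_0$, $r$ and $q$.

A nonnegative subsolution satisfies $\sup_{B_{r/2}}v^\kappa\le C_\kappa r^{-n}\int_{B_r}v^\kappa$ for every $\kappa>0$ [HL, Theorem 4.1]. With $\kappa=1/p$ this gives
$$\frac1{|\Phi(x_0)-q|}\le \frac C{r^n}\int_K\frac{\mu\,dx}{|\Phi-q|}\le\frac C{r^n}\int_{\Phi(K)}\frac{dq'}{|q'-q|}\le\frac{C'}r .$$
The last step uses $|\Phi(K)|\le Cr^n$ and $n\ge2$. Consequently there is $c>0$ such that
$$B_{cr}(\Phi(x_0))\subset\Phi(\overline B_r(x_0))\qquad\text{for all }x_0\text{ and }r>0. \tag{13}$$
Thus $\Phi$ is open. If a point has $k$ distinct preimages, all nearby points then have at least $k$. So every fibre is finite.

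By the Černavskiĭ–Väisälä theorem, a continuous, open, discrete map from a domain of $\mathbb R^n$ to $\mathbb R^n$ has local indices that are all positive or all negative ([Vä]; [Ri, §I.4]). Over each fibre these indices sum to the degree of $\Phi$. The degree is $1$, because $\Phi=\mathrm{id}$ outside $B$. Hence $\Phi$ is bijective. By (13), its inverse is Lipschitz. ∎

The counterexamples below use the following observation.

**Lemma 7.** In a trivial medium, if $\mathcal Dx_i=\mathcal Dx_j=0$, then $\gamma_{ij}=\mu\delta_{ij}$. If $\mathcal Dx_j=0$ for all $j$, then $(\gamma,\mu)=(I,1)$.

*Proof.* Let $\Phi$ be the map in the definition of triviality. If $\mathcal Dx_j=0$, then $\Phi_j-x_j$ is a compactly supported solution, so $\Phi_j=x_j$. Now use $D\Phi\,\gamma\,D\Phi^T=\mu I$ and $\mu=|\det D\Phi|$. ∎

## 5. Proof of Theorem 3

For $A\in L_\Omega$, let $\ell(A)$ be the common value of $A[\omega]$ on $\Omega$.

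**Sufficiency.** Assume (4). Then $S_\xi$ is injective on a dense open set of $\xi$, because one of its maximal minors is a nonzero polynomial.

First, $\Omega$ spans $\mathbb R^n$. Otherwise it lies in a hyperplane $\Pi$. For $\xi\notin\Pi$, let $\pi$ be the projection onto $\Pi$ along $\xi$. Then $\pi^T\pi$ is a nonzero element of $\ker S_\xi$, a contradiction.

Now take a medium invisible in all directions of $\Omega$, with $\Phi$ and $Q$ as in §4. Define
$$M(\xi)=\int_B\big(e^{i\xi\cdot\Phi}\mu\,Q-e^{i\xi\cdot x}I\big)\,dx .$$
By (11), the real and imaginary parts of $M(\xi)$ lie in $L_\Omega$. By (12) with $f(x)=e^{i\xi\cdot x}$, we have $M(\xi)\xi=0$. So $M$ vanishes on a dense set, and hence everywhere.

Uniqueness of the Fourier transform of measures, together with $\Phi=\mathrm{id}$ outside $B$, gives
$$\Phi_*(Q\mu\,dx)=I\,dx.$$
Evaluating this quadratic form at some $\omega\in\Omega$ gives $\Phi_*(\mu\,dx)=dx$. By Lemma 6, $\Phi$ is bi-Lipschitz. The two identities now say that $\mu=|\det D\Phi|$ and $Q=I$ a.e. Thus $g=D\Phi^TD\Phi$ and $m=1$.

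**Necessity.** If (4) fails, $S_\xi$ has a nonzero kernel over the field of rational functions of $\xi$. Clearing denominators gives a nonzero $L_\Omega$-valued polynomial $P$ with $P(\xi)\xi=0$.

Take a nonzero $\phi\in C_c^\infty(B)$ and a small $\varepsilon>0$, and put
$$\gamma=I+\varepsilon P(\partial)\phi,\qquad \mu=\ell(\gamma).$$
This is a smooth medium with $\operatorname{div}\gamma=0$. So $\alpha_\omega=x\cdot\omega$ satisfies (3) for all $\omega\in\Omega$. The Fourier transform shows that $\gamma\not\equiv I$. By Lemma 7, the medium is nontrivial.

**Counting.** For $\xi\ne0$, the pairs $(A,c)$ with $A$ symmetric, $A\xi=0$ and $c\in\mathbb R$ form a space of dimension $N=n(n-1)/2+1$. Each direction imposes one linear equation, $A[\omega]=c$. So (4) requires at least $N$ directions.

The $N$ directions
$$\{e_1,\dots,e_n\}\cup\{(e_i+e_j)/\sqrt2:\ i<j<n\}$$
satisfy (4) with $\xi=e_n$. Indeed, $Ae_n=0$ forces $c=0$, and then every entry of $A$ vanishes. So for $\xi=e_n$, the determinant of the $N\times N$ system is a nonzero real-analytic function on $(S^{n-1})^N$. It is therefore nonzero almost everywhere. ∎

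## 6. Proof of Theorem 2(i)–(iv)

**Lemma 8.** Let $\Omega$ be as in (ii) or (iii). If $Q\ge0$ satisfies (11) and $Q\ne I$, then
$$\sqrt{\det Q}<1+\tfrac12\operatorname{tr}(Q-I).$$

*Proof.* Put $E=Q-I$.

In case (ii), the nonzero form $E$ vanishes on a basis, so it is indefinite. The eigenvalues $q_1\le q_2\le q_3$ of $Q$ therefore satisfy $q_1<1<q_3$. This gives $q_1q_3<q_1+q_3-1$, and hence
$$\sqrt{q_1q_2q_3}\le\tfrac12(q_2+q_1q_3)<\tfrac12(\operatorname{tr}Q-1).$$

In case (iii), let $\tau=\operatorname{tr}E$, and let $|E|$ be the Hilbert–Schmidt norm. Since $E$ is orthogonal to every $\omega\omega^T$, we have $|\tau|\le|E|/(2n+1)$. The eigenvalues $\lambda_i$ of $E$ are at least $-1$, so $|E|\le\sum|\lambda_i|\le\tau+2n$. Together these give $|E|\le2n+1$ and $|\tau|\le1$.

If $\det Q=0$, the claim follows. Otherwise use
$$\log(1+\lambda)\le\lambda-\frac{\lambda^2}{2(1+|\lambda|)}\quad(\lambda>-1),\qquad \log(1+u)\ge u-u^2\quad(|u|\le\tfrac12).$$
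They give
$$\log\det Q\le\tau-\frac{|E|^2}{4n+4}<\tau-\frac{\tau^2}2\le2\log\Big(1+\frac\tau2\Big).\qquad∎$$

**Proof of (ii) and (iii).** The set $\Omega$ spans $\mathbb R^n$, since a set contained in a hyperplane has $d(\Omega)\ge1$. Take an invisible metric, with $\Phi$ and $Q$ as in §4.

Equation (12) with linear $f$ gives $\int_BQ\mu=|B|\,I$. By (11), it follows that $\int_B\mu=|B|$. Since $\mu=\sqrt{\det g}$, we have $|\det D\Phi|=\mu\sqrt{\det Q}$. The Lipschitz map $\Phi$ is the identity on $\partial B$, so Lemma 8 yields
$$|B|=\int_B\det D\Phi\le\int_B\mu\sqrt{\det Q}\le\int_B\mu\Big(1+\tfrac12\operatorname{tr}(Q-I)\Big)=|B|.$$
Equality holds throughout. Therefore $Q=I$ and $\det D\Phi=\mu$ a.e.

The degree formula $\int f(\Phi)\det D\Phi=\int f$, for $f\in C_c(\mathbb R^n)$, now verifies the hypothesis of Lemma 6. So $\Phi$ is bi-Lipschitz, and $Q=I$ means $g=D\Phi^TD\Phi$.

The last assertion of (iii) follows from the identity, valid for any $n$ unit vectors,
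$$\Big|I-\sum_i\omega_i\omega_i^T\Big|^2=\sum_{i\ne j}(\omega_i\cdot\omega_j)^2.$$

**Proof of (i).** Let $R$ be rotation by $\pi/2$. For a metric in the plane, $\det\gamma=1$, so $\gamma R\gamma=R$.

The bounded field $\gamma\nabla\alpha_\omega$ is divergence free. Hence there is a Lipschitz function $\beta$ with $\nabla\beta=R\gamma\nabla\alpha_\omega$ and $\beta=x\cdot R\omega$ outside $B$. Then $\gamma\nabla\beta=R\nabla\alpha_\omega$ is divergence free, and $\gamma[\nabla\beta]=\gamma[\nabla\alpha_\omega]=\mu$. So the metric is also invisible in direction $R\omega$, and (iii) applies.

**Proof of (iv).** We may assume $\Pi=e_n^\perp$.

Suppose first that a nonzero symmetric $(n-1)\times(n-1)$ matrix $E$ satisfies $E[\omega]=0$ on $\Omega$. Take a nonzero $\phi\in C_c^\infty(B)$ with small gradient. Writing $\nabla'=(\partial_1,\dots,\partial_{n-1})$, set
$$G=I_{n-1}+(\partial_n\phi)E,\qquad b=-E\nabla'\phi,\qquad \gamma=\begin{pmatrix}G&b\\ b^T&G^{-1}[b]+1/\det G\end{pmatrix}.$$
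By the Schur complement formula, $\gamma>0$ and $\det\gamma=1$. So $(\gamma,1)$ is a smooth metric. For $j<n$,
$$\mathcal Dx_j=\sum_{i<n}E_{ij}\partial_i\partial_n\phi+\partial_nb_j=0.$$
Also $\gamma[\omega]=1$ on $\Omega$. Thus $x\cdot\omega$ satisfies (3) for every $\omega\in\Omega$. Since $G\not\equiv I_{n-1}$, Lemma 7 shows that the metric is nontrivial.

Conversely, suppose there is no such $E$. Then $\Omega$ spans $\Pi$. Let $g$ be a smooth metric invisible in all directions of $\Omega$. As in §4, there are $g$-harmonic functions $\alpha_1,\dots,\alpha_{n-1}$, equal to $x_1,\dots,x_{n-1}$ outside $B$, with $\alpha_\omega=\sum_i\omega_i\alpha_i$. They are smooth by elliptic regularity.

Put $X_i=\nabla_g\alpha_i$. The quadratic form $g(X_i,X_j)-\delta_{ij}$ vanishes on $\Omega$, so the $X_i$ are orthonormal. They are also divergence free with respect to $g$. Define $V$ by
$$\iota_V\,\mathrm{vol}_g=(-1)^{n-1}d\alpha_1\wedge\dots\wedge d\alpha_{n-1}.$$
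Then $V$ is divergence free, completes the orthonormal frame, and equals $\partial_n$ outside $B$.

Since $X_i\alpha_j=\delta_{ij}$, the flow of $X_i$ preserves each $d\alpha_j$. It also preserves $\mathrm{vol}_g$, so $[X_i,V]=0$. The bracket $[X_i,X_j]$ annihilates every $\alpha_k$, so it equals $f_{ij}V$ for some function $f_{ij}$. This bracket is divergence free, so $Vf_{ij}=0$.

No orbit of $V$ is bounded. Indeed, $\alpha_1$ is constant on each orbit and increases at unit rate along $X_1$. The flow of $X_1$ for a long time would therefore carry a bounded orbit to a bounded orbit disjoint from $\overline B$. But such an orbit is a straight line.

Since $f_{ij}=0$ outside $B$, it follows that $f_{ij}\equiv0$. So the frame commutes, and its dual coframe is closed. Hence $V=\nabla_g\beta$ for a function $\beta$ equal to $x_n$ outside $B$. The functions $\alpha_1,\dots,\alpha_{n-1},\beta$ satisfy (3) for $e_1,\dots,e_n$. By (iii), $g$ is trivial.

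**The minimal number.** Let $n\ge3$. Any set of at most $n-1$ directions lies in a hyperplane. The quadratic forms on that hyperplane form a space of dimension $n(n-1)/2>n-1$. So (iv) gives a smooth nontrivial invisible metric. Together with (i) and (iii), this proves the count in Theorem 2. ∎

## 7. Proof of Theorem 2(v)

Let $n\ge4$, and let $\Omega$ be the basis
$$\frac{e_1+\sqrt5e_4}{\sqrt6},\quad\frac{e_2+\sqrt3e_4}2,\quad\frac{e_3+\sqrt3e_4}2,\quad\frac{e_3-\sqrt3e_4}2,\quad e_5,\dots,e_n .$$
Write $L=L_\Omega$. For positive definite $A\in L$, put
$$\mathcal N(A)=\log\det A-(n-2)\log\ell(A).$$
We construct a divergence-free field $\gamma\not\equiv I$, equal to $I$ outside $B_{1/2}$, with values in a compact set of positive definite matrices in $L$, and with $\mathcal N(\gamma)=0$ a.e. Then $(\gamma,\ell(\gamma))$ is a metric. It is invisible on $\Omega$, with $\alpha_\omega=x\cdot\omega$, and it is nontrivial by Lemma 7.

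**Step 1: two directions of oscillation.** The matrices
$$A_+=\operatorname{diag}\big(0,\tfrac25,\tfrac25,\tfrac65,1,\dots,1\big),\qquad A_-=e_2e_3^T+e_3e_2^T$$
lie in $L$, with $\ell(A_+)=1$, $\ell(A_-)=0$ and $A_\pm e_1=0$. Direct calculation gives
$$\mathcal N(I+\tau A_+)=\tfrac3{25}\tau^2+O(\tau^3),\qquad \mathcal N(I+\tau A_-)=\log(1-\tau^2).$$

Choose a small $\tau_0>0$, and then a small open ball $\mathcal V\subset L$ about $I$, with two properties:

- the open sets $\mathcal T_\pm=\mathcal V+(-\tau_0,\tau_0)A_\pm$ have compact closure in the positive definite cone;
- $\pm\mathcal N(A+\tau A_\pm)>0$ whenever $A\in\mathcal V$ and $|\tau|=\tau_0$.

Let $\mathcal U_\pm=\{A\in\mathcal T_\pm:\pm\mathcal N(A)<0\}$. Each point of $\mathcal U_\pm$ lies on one of the segments defining $\mathcal T_\pm$, and $\mathcal N$ has the opposite sign at both ends of that segment. Since $\mathcal N$ is uniformly Lipschitz on these segments, there is $c>0$ such that
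$$A+\tau A_\pm\in\mathcal U_\pm\qquad\text{whenever }A\in\mathcal U_\pm\text{ and }|\tau|\le c\,|\mathcal N(A)|. \tag{14}$$

**Step 2: localization.** Let $\omega'$ be the projection of $\omega$ onto $e_1^\perp$. The $n$ matrices $\omega'\omega'^T$, $\omega\in\Omega$, are linearly independent. So any first column can be completed to a symmetric matrix $A$ with $A[\omega]=0$ on $\Omega$. Thus $S_{e_1}:L\to\mathbb R^n$ is onto.

With $G_\xi=S_\xi S_\xi^*$, define
$$P_\pm(\xi)=\frac{(\det G_\xi)A_\pm-S_\xi^*(\operatorname{adj}G_\xi)S_\xi A_\pm}{\det G_{e_1}} .$$
These are $L$-valued homogeneous polynomials of degree $2n$. They satisfy $P_\pm(\xi)\xi=0$ and $P_\pm(e_1)=A_\pm$. For $a\in C_c^\infty$, the field
$$(-1)^n\lambda^{-2n}P_\pm(\partial)\big(a\cos\lambda x_1\big)=a\cos(\lambda x_1)\,A_\pm+O(\lambda^{-1}) \tag{15}$$
is therefore smooth, $L$-valued, divergence free and supported in $\operatorname{supp}a$. The error estimate is uniform in $x$.

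**Step 3: iteration.** Norms and inner products below are in $L^2$. Choose a nonzero $\phi\in C_c^\infty(B_{1/2})$ so small that $\gamma_0=I+h_0$ takes values in $\mathcal V$, where $h_0=P_+(\partial)\phi\not\equiv0$. Let $O_\pm=\{\pm\mathcal N(\gamma_0)<0\}$. These are disjoint open subsets of $B_{1/2}$, and $\gamma_0(O_\pm)\subset\mathcal U_\pm$.

Suppose $\gamma_k=I+h_0+\dots+h_k$ is smooth, maps $O_\pm$ into $\mathcal U_\pm$, and equals $\gamma_0$ elsewhere. Let $h_{k+1}$ be the sum of the two fields (15) with amplitudes
$$a_\pm=c\,\zeta_\pm\,\mathcal N(\gamma_k),\qquad \zeta_\pm\in C_c^\infty(O_\pm;[0,1]).$$
Choose $\zeta_\pm$ equal to $1$ on sufficiently large compact subsets of $O_\pm$, and then take $\lambda$ large. By (14) and compactness, $\gamma_{k+1}=\gamma_k+h_{k+1}$ still maps $O_\pm$ into $\mathcal U_\pm$. By the Riemann–Lebesgue lemma, we can also arrange that
$$\|h_{k+1}\|\ge\tfrac c2\|\mathcal N(\gamma_k)\|,\qquad |\langle h_{k+1},h_j\rangle|\le4^{-k-1}\|h_0\|^2\quad(0\le j\le k). \tag{16}$$

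The partial sums $\gamma_k-I$ are uniformly bounded and supported in $B_{1/2}$. By (16), the cross terms in $\|\gamma_k-I\|^2$ are absolutely summable. Hence $\sum\|h_k\|^2<\infty$, and $\gamma_k-I$ is Cauchy in $L^2$.

The limit $\gamma$ is divergence free, equals $I$ outside $B_{1/2}$, and takes values in $\overline{\mathcal T_+\cup\mathcal T_-}$. The first inequality in (16) gives $\mathcal N(\gamma)=0$ a.e. The second gives
$$\langle\gamma-I,h_0\rangle\ge\tfrac23\|h_0\|^2>0,$$
so $\gamma\not\equiv I$. ∎

## References

- **[Bi]** M. Bialy, *A remark on the number of invisible directions for a smooth Riemannian metric*, arXiv:1305.2736.
- **[DS]** C. De Lellis, L. Székelyhidi Jr., *The Euler equations as a differential inclusion*, Ann. of Math. 170 (2009).
- **[Ev]** L. C. Evans, *Towards a quantum analog of weak KAM theory*, Comm. Math. Phys. 244 (2004).
- **[GT]** D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.
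- **[Gr]** M. Gromov, *Filling Riemannian manifolds*, J. Differential Geom. 18 (1983).
- **[HL]** Q. Han, F. Lin, *Elliptic Partial Differential Equations*, Courant Lecture Notes 1.
- **[Ho]** C. J. Holland, *A minimum principle for the principal eigenvalue for second-order linear elliptic equations with natural boundary conditions*, Comm. Pure Appl. Math. 31 (1978).
- **[Li]** Y.-H. Lin, *The anisotropic Calderón problem: rigidity near the Euclidean metric*, arXiv:2609.17261.
- **[MPS]** S. Ma, L. Potenciano-Machado, M. Salo, *Fixed angle inverse scattering for sound speeds close to constant*, arXiv:2109.07761.
- **[No]** A. N. Norris, *Acoustic integrated extinction*, arXiv:1502.07366.
- **[ORS1]** L. Oksanen, Rakesh, M. Salo, *Rigidity in fixed angle inverse scattering for Riemannian metrics*, arXiv:2410.06864; SIAM J. Math. Anal. 58 (2026), 308–334.
- **[ORS2]** L. Oksanen, Rakesh, M. Salo, *Rigidity in the Lorentzian Calderón problem with formally determined data*, arXiv:2409.18604.
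- **[ORS3]** L. Oksanen, Rakesh, M. Salo, *Semiglobal uniqueness for the Lorentzian Calderón problem*, arXiv:2608.13116.
- **[Ri]** S. Rickman, *Quasiregular Mappings*, Springer, 1993.
- **[Ro]** V. G. Romanov, *Investigation Methods for Inverse Problems*, VSP, 2002.
- **[SZ]** J. Sjöstrand, M. Zworski, *Complex scaling and the distribution of scattering poles*, J. Amer. Math. Soc. 4 (1991).
- **[Vä]** J. Väisälä, *Discrete open mappings on manifolds*, Ann. Acad. Sci. Fenn. Ser. A I 392 (1966).
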